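# Sharp dimension bounds for finite generation of generalized canonical rings and anticanonical rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth rational projective fourfold $X$ with a nef divisor $M$ such that $K_X+M$ is nef and its section ring is not finitely generated. We also construct a smooth projective fivefold with nef anticanonical divisor whose anticanonical ring is not finitely generated. Finally, we prove that $R(X,-(K_X+B))$ is finitely generated for every projective klt pair of dimension at most four with $-(K_X+B)$ nef. Both examples have the smallest possible dimension.

## 1. Introduction

We work over $\mathbb C$, and all pairs have rational coefficients. Write $R(X,D)=\bigoplus_{m\ge0}H^0(X,\lfloor mD\rfloor)$, and let $\kappa$ and $\nu$ denote the Iitaka and numerical dimensions. If $X$ is smooth and $M$ is nef, then $(X,0,\overline M)$ is a klt generalized pair, with generalized canonical ring $R(X,K_X+M)$.

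### Previous results

Gongyo and Takayama proved that the canonical ring of a projective klt generalized pair of dimension at most $3$ is finitely generated [GT, Theorem 5.6]. Liu and Wang [LW, Theorem 1.1] gave the first counterexample in higher dimension. It is a smooth $19$-fold $X$ with $-K_X$ nef and $R(X,-K_X)$ not finitely generated. They asked for the minimal dimension of a klt generalized pair with infinitely generated canonical ring.

Their construction takes a linear representation of $\mathbb G_a^g$ on $\mathbb C^r$ with infinitely generated invariant ring, and produces a $\mathbb P^{r-1}$-bundle over an abelian $g$-fold. Tevelev has since found such a representation with $(g,r)=(2,7)$ [Te, Theorem 1.1]. Combining the two papers gives dimension $8$, the best bound I know to follow directly from the literature. All of these examples are irregular.

### New results

**Theorem A.** *There exist a smooth projective rational fourfold $X$ and a nef Cartier divisor $M$ on $X$ such that $K_X+M$ is nef and $R(X,K_X+M)$ is not finitely generated. Here $\kappa(K_X+M)=2$ and $\nu(K_X+M)=3$.*

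**Theorem B.** *There exists a smooth projective fivefold $X$ such that $-K_X$ is nef and $R(X,-K_X)$ is not finitely generated. Here $\kappa(-K_X)=3$ and $\nu(-K_X)=4$.*

With $M=-2K_X$, Theorem B gives the qualitative conclusions of [LW, Theorem 1.1] in dimension $5$. The next theorem shows that this dimension cannot be lowered.

**Theorem C.** *Let $(X,B)$ be a projective klt pair with $\dim X\le4$ and $-(K_X+B)$ nef. Then $R(X,-(K_X+B))$ is finitely generated.*

**Corollary D.**

1. *A projective klt generalized pair of dimension $n$ with infinitely generated canonical ring exists if and only if $n\ge4$. For each such $n$, the variety can be chosen smooth and rational.*
2. *A smooth projective $n$-fold with nef anticanonical divisor and infinitely generated anticanonical ring exists if and only if $n\ge5$.*

The idea of twisting by a universal vector extension is due to [LW]. We apply it to nonlinear actions of a single $\mathbb G_a$, so that the twist adds only one dimension. For Theorem A, we realize Zariski's classical infinitely generated ring [Za] as a ring of invariant sections on a smooth threefold. For Theorem B, we realize a variant of the examples of Roberts [Ro] and Daigle–Freudenburg [DF] on a smooth weak Fano fourfold.

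### Standard facts

**(F1)** Let $R\subset R'$ be an integral extension of $\mathbb C$-domains with finite extension of fraction fields. Then $R$ is finitely generated if and only if $R'$ is. This follows from finiteness of normalization and the Artin–Tate lemma. It applies to Veronese subrings and to invariants of finite groups.

**(F2)** (Wilson, Zariski; [La, Theorems 2.3.9 and 2.3.15].) Let $P$ be a nef and big divisor on a smooth projective variety. There is an effective divisor $N_0$ such that $|kP-N_0|$ is free for all $k\gg0$. The section ring of $P$ is finitely generated if and only if $P$ is semiample.

## 2. Twisting an additive group action

Fix an elliptic curve $E$ and its universal vector extension
$$0\to\mathbb G_a\to\mathcal G\to E\to0 .$$
The group $\mathcal G$ is commutative, and $\mathcal G\to E$ is a Zariski locally trivial torsor. Moreover $\mathcal O(\mathcal G)=\mathbb C$ [Br, Proposition 2.3].

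Let $Z$ be a smooth projective variety of dimension $d$ with a $\mathbb G_a$-action. Since $\mathbb G_a$ has trivial Picard group and no nontrivial characters, every line bundle on $Z$ has a unique $\mathbb G_a$-linearization [Do, Chapter 7]. Put
$$\widehat Z=(\mathcal G\times Z)/\mathbb G_a,\qquad (g,z)\sim(g-t,\,t\cdot z).$$
The projection $p:\widehat Z\to E$ is a Zariski locally trivial bundle with fibre $Z$. Each line bundle $L$ on $Z$ induces a line bundle $\widehat L$ on $\widehat Z$, and $L\mapsto\widehat L$ is additive.

**Lemma 2.1.**

1. *$\widehat Z$ is smooth and projective of dimension $d+1$, and $K_{\widehat Z}\sim\widehat{K_Z}$.*
2. *$R(\widehat Z,\widehat L)\cong R(Z,L)^{\mathbb G_a}$ as graded rings.*
3. *If $L$ is nef, then $\widehat L$ is nef. If $L$ is nef and big, then $\nu(\widehat L)=d$.*

*Proof.* The sheaf $p_*\widehat L$ is the vector bundle associated with the representation $H^0(Z,L)$. This representation is unipotent, so $p_*\widehat L$ is an iterated extension of copies of $\mathcal O_E$. In particular it is nef.

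If $A$ is very ample on $Z$, then $\widehat Z$ embeds in $\mathbb P_E(p_*\widehat A)$, and $\mathcal O(1)$ restricts to $\widehat A$. Thus $\widehat Z$ is projective and $\widehat A$ is nef. The relative canonical bundle of $p$ is $\widehat{K_Z}$, and $K_E\sim0$. This proves (1).

Sections of $\widehat L$ correspond to equivariant morphisms $\mathcal G\to H^0(Z,L)$. These are constant because $\mathcal O(\mathcal G)=\mathbb C$, so they correspond to invariant vectors. The correspondence respects products, which proves (2).

If $L$ is nef, then $kL+A$ is ample for all $k\ge0$. Hence $k\widehat L+\widehat A$ is nef for all $k$, and so $\widehat L$ is nef. By (2), $h^0(m\widehat L)=O(m^d)$, so $\widehat L$ is not big. If $L$ is also big, then $\widehat L^d\cdot p^{-1}(e)=L^d>0$ for $e\in E$. This proves (3). ∎

## 3. Proof of Theorem A

### 3.1. Zariski's surface

Let $C=\{F=0\}\subset\mathbb P^2$ be a smooth cubic. Choose distinct points $y_1,\dots,y_{81}\in C$ such that the degree zero line bundle $\mathcal O_C(27)(-\sum y_i)$ is not torsion. Once the first $80$ points are chosen, this excludes only countably many choices of the last.

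Let $Y$ be the blow-up of these points, with line class $h$ and exceptional curves $e_i$. Put
$$P=27h-\sum e_i\sim\widetilde C+24h .$$
Since $P\cdot\widetilde C=0$, the divisor $P$ is nef and big. Its restriction to $\widetilde C$ has degree zero and is not torsion, so $P$ is not semiample. By (F2), $R(Y,P)$ is not finitely generated.

### 3.2. A threefold with a $\mathbb G_a$-action

Let $Z_0\to\mathbb P^2$ be the $\mathbb P^1$-bundle compactifying the total space of $\mathcal O(3)$. Denote the fibre coordinate by $w$, the zero and infinity sections by $D_0$ and $D_\infty$, and the pullback of a line by $H$. Put $T=D_0\sim D_\infty+3H$. Then $|T|$ is free, $T+H$ is ample, and
$$K_{Z_0}\sim-D_0-D_\infty-3H\sim-2T .$$
For $a,b\ge0$, the sections of $aT+bH$ are the expressions $\sum_{j=0}^a f_jw^j$, where $f_j$ is a form on $\mathbb P^2$ of degree $3a+b-3j$.

Let $\mathbb G_a$ act by $w\mapsto w+tF$. This action fixes the surface $S=\{F=0\}\in|3H|$ pointwise. Let $\sigma$ be the involution $w\mapsto-w$. It satisfies
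$$\sigma(t\cdot z)=(-t)\cdot\sigma(z).\tag{3.1}$$

Choose a form $Q$ of degree $12$ which cuts out $36$ distinct points of $C$, all different from the $y_i$. The surface $S'=\{w^4=Q\}\in|4T|$ is disjoint from $D_\infty$. The scheme $\Gamma=S\cap S'$ is a smooth cyclic cover of $C$ of degree $4$. It has points of total ramification, so it is irreducible. Since $\Gamma$ is smooth, $S$ and $S'$ are smooth and transverse along it. We have
$$H\cdot\Gamma=12,\qquad T\cdot\Gamma=36 .$$

Choose $p_i\in\Gamma$ above $y_i$. Since $Q(y_i)\neq0$, the $162$ points $p_i,\sigma(p_i)$ of $\Gamma$ are distinct. Let $Z\to Z_0$ be their blow-up, and let $\mathcal E$ be the sum of the exceptional divisors. Both the $\mathbb G_a$-action and $\sigma$ lift to $Z$. Define
$$N=4T+3H-\mathcal E,\qquad L=7T+6H-\mathcal E .$$
Since $K_Z\sim-2T+2\mathcal E$, we have
$$K_Z+4N\sim2L.\tag{3.2}$$

**Lemma 3.1.** *$N$ is nef, $L$ is nef and big, and $R(Z,L)^{\mathbb G_a}\cong R(Y,P)$.*

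*Proof.* We have $N\sim\widetilde S+4T\sim\widetilde S'+3H$, where tildes denote strict transforms. A curve on which $N$ is negative must therefore lie in $\widetilde S\cap\widetilde S'$. By transversality, this intersection is $\widetilde\Gamma$. But
$$N\cdot\widetilde\Gamma=4\cdot36+3\cdot12-162=18>0 .$$
So $N$ is nef, and $L=N+3(T+H)$ is nef and big.

A section $\sum f_jw^j$ of $m(7T+6H)$ is invariant exactly when it is independent of $w$. It is then a form $f_0$ of degree $27m$. The projection $Z_0\to\mathbb P^2$ is smooth, so the multiplicity of this section at $p_i$ and at $\sigma(p_i)$ equals $\operatorname{mult}_{y_i}f_0$. Hence $H^0(Z,mL)^{\mathbb G_a}=H^0(Y,mP)$, compatibly with products. ∎

By Lemma 2.1 and (3.2), the smooth fourfold $\widehat Z$ carries the nef divisor $4\widehat N$, and
$$K_{\widehat Z}+4\widehat N\sim2\widehat L$$
is nef with $\nu=3$. Its section ring is $R(Y,2P)$. So it has $\kappa=2$, and the ring is not finitely generated. It remains to make the variety rational.

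### 3.3. A rational quotient

By (3.1), the formula $\iota[g,z]=[-g,\sigma(z)]$ defines an involution of $\widehat Z$ lying over $-1$ on $E$. Its fixed points lie over the $2$-torsion points of $E$.

Each $2$-torsion point has a lift $g\in\mathcal G$ with $2g=0$, because $\mathbb G_a$ is $2$-divisible. This lift identifies the fibre with $Z$, and $\iota$ acts there as $\sigma$. The fixed locus of $\sigma$ on $Z$ is $D_0\sqcup D_\infty$. Thus the fixed locus of $\iota$ is smooth of pure codimension $2$.

It follows that $q:\widehat Z\to\overline X=\widehat Z/\iota$ is étale in codimension one, and that $\overline X$ has only transversal $A_1$-singularities. Blowing up the singular locus gives a projective crepant resolution $\rho:X\to\overline X$.

We have $\sigma^*N\sim N$, so uniqueness of linearizations gives $\iota^*\widehat N\sim\widehat N$. The line bundle $\widehat N\otimes\iota^*\widehat N$ descends to $\overline X$, since $\iota$ acts trivially on its fibres at fixed points. Thus $2\widehat N\sim q^*\overline N$ for a Cartier divisor $\overline N$, which is nef because $\widehat N$ is.

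Put $M=2\rho^*\overline N$. Then
$$K_X+M\sim\rho^*(K_{\overline X}+2\overline N),\qquad q^*(K_{\overline X}+2\overline N)\sim2\widehat L .$$
Hence $K_X+M$ is nef, with $\kappa=2$ and $\nu=3$. Its section ring is the ring of invariants of an involution of $R(\widehat Z,2\widehat L)$. By (F1), it is not finitely generated.

Finally we show that $X$ is rational. Over the affine curve $E^\circ=E\setminus\{0\}$, choose a section $s_0$ of $\mathcal G$. The sum $s_0(e)+s_0(-e)$ lies in $\mathbb G_a$. Subtracting half of it from $s_0(e)$ gives a section $s$ with $s(-e)=-s(e)$. This section identifies $p^{-1}(E^\circ)$ with $E^\circ\times Z$, and $\iota$ with $(-1,\sigma)$.

Write $E$ as $y^2=c(x)$ with $c$ cubic, and let $u_1,u_2$ be affine coordinates on $\mathbb P^2$. Then $\iota$ fixes $x,u_1,u_2$ and changes the signs of $y$ and $w$. Therefore
$$\mathbb C(X)=\mathbb C(x,u_1,u_2,yw),$$
which is purely transcendental. This proves Theorem A. ∎

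## 4. Proof of Theorem B

### 4.1. A weak Fano fourfold

Let $\mathbb G_a$ act on $\mathbb P^4$, with coordinates $[a:s_1:s_2:s_3:z]$, through the derivation
$$3a\,\partial_{s_1}+2s_1\,\partial_{s_2}+s_2\,\partial_{s_3}+a\,\partial_z .$$
The hyperplane $A=\{a=0\}$ and the plane $\Pi=\{a=z=0\}\subset A$ are invariant.

Blow up $\Pi$. The strict transform of $A$ is equivariantly isomorphic to $A$, so it contains an invariant copy of $\Pi$. Blow up this copy, and continue until five blow-ups have been made. The result is a smooth projective fourfold $Z$ with a $\mathbb G_a$-action.

Let $H$ be the hyperplane class, let $\mathcal E_1,\dots,\mathcal E_5$ be the total transforms of the exceptional divisors, and let $\widetilde A\cong\mathbb P^3$ be the strict transform of $A$. Then
$$-K_Z\sim5H-\sum_{j=1}^5\mathcal E_j\sim\widetilde A+4H .$$
Each $\mathcal E_j$ restricts to the plane $\Pi$ on $\widetilde A$, so $-K_Z|_{\widetilde A}\sim0$. Hence $-K_Z$ is nef and big.

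Let $X=\widehat Z$. By Lemma 2.1, $X$ is a smooth projective fivefold, $-K_X$ is nef with $\nu=4$, and
$$R:=R(X,-K_X)=R(Z,-K_Z)^{\mathbb G_a}.$$

### 4.2. The ring

The prime divisor created by the $j$-th blow-up is $\{z=0\}$ in a chart where $a=a_jz^j$. It has discrepancy $j$, and defines the monomial valuation with values $j$ on $a$, $1$ on $z$, and $0$ on the $s_i$.

Thus $H^0(Z,-mK_Z)$ is spanned by the monomials $a^\alpha s^\beta z^\gamma$ of degree $5m$ with $j\alpha+\gamma\ge jm$ for $1\le j\le5$. The condition for $j=5$ implies the others, and it is equivalent to $5|\beta|+4\gamma\le20m$.

Set $a=1$. Let $\operatorname{wt}$ be the weighted degree on $\mathbb C[s_1,s_2,s_3,z]$ with weights $(5,5,5,4)$, and put
$$\partial=3\partial_{s_1}+2s_1\partial_{s_2}+s_2\partial_{s_3}+\partial_z.$$
We obtain
$$R_m=\{g\in\mathbb C[s_1,s_2,s_3,z]:\ \partial g=0,\ \operatorname{wt}g\le20m\}.\tag{4.1}$$

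Identify $s_1,s_2,s_3$ with the elementary symmetric polynomials in $y_1,y_2,y_3$. Then $\partial$ is the restriction of $\partial_{y_1}+\partial_{y_2}+\partial_{y_3}+\partial_z$. Putting $u_i=y_i-z$, we get
$$\bigcup_mR_m=\ker\partial=\mathbb C[u_1,u_2,u_3]^{\mathfrak S_3}.$$
This ring has transcendence degree $3$, and the spaces $R_m$ are increasing and contain $1$. Hence $\kappa(-K_X)=3$.

The proof of infinite generation follows the pattern of Roberts' argument. The required invariants will come from (F2).

**Lemma 4.1.** *If $m\ge1$ and $0\ne g\in R_m$, then $\deg_zg<5m$.*

*Proof.* By (4.1), the only possible monomial of $g$ with $z$-degree at least $5m$ is $z^{5m}$. Let $\lambda$ be its coefficient. The monomial $s_1z^{5m-1}$ has weight $20m+1$, so it does not occur in $g$. The coefficient of $z^{5m-1}$ in $\partial g$ is therefore $5m\lambda$, and so $\lambda=0$. ∎

**Lemma 4.2.** *There is a constant $c$ such that, for all $k\gg0$, some nonzero $g_k\in R_{6k}$ has $\deg_zg_k\ge30k-6c$.*

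*Proof.* Let $\deg_i$ be the weighted degree on $\mathbb C[y_1,y_2,y_3,z]$ giving weight $5$ to $y_i$, weight $4$ to $z$, and weight $0$ to the other two variables. For $\deg_1$, the leading forms of $s_1,s_2,s_3,z$ are
$$y_1,\quad y_1(y_2+y_3),\quad y_1y_2y_3,\quad z .$$
They are algebraically independent and have weights $5,5,5,4$. Hence $\operatorname{wt}g=\deg_1g$ for every $g\in\mathbb C[s_1,s_2,s_3,z]$.

Consider $\mathbb P^2$ with coordinates $[u_1:u_2:u_3]$, and the lines
$$\ell_1=\{u_2=u_3\},\quad \ell_2=\{u_1=u_3\},\quad \ell_3=\{u_1=u_2\}.$$
They meet at $o=[1:1:1]$. The $i$-th coordinate point lies on $\ell_i$ and on neither of the other lines. Blow up five successive infinitely near points of $\ell_i$ at that point, for each $i$. Let $e_{ij}$ be the total transforms of the exceptional curves, and let $h$ be the line class. The divisor
$$P=5h-\sum_{i,j}e_{ij}\sim2h+\widetilde\ell_1+\widetilde\ell_2+\widetilde\ell_3$$
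satisfies $P\cdot\widetilde\ell_i=0$, so it is nef and big.

By (F2), there is a constant $c$ such that for $k\gg0$ some nonzero section of $kP$ has multiplicity at most $c$ at $o$. Regard it as a form $\varphi_k(u_1,u_2,u_3)$ of degree $5k$.

Expand $\varphi_k$ in the monomials $u_1^\alpha u_2^\beta(u_2-u_3)^\gamma$. The last exceptional curve over $[1:0:0]$ defines the monomial valuation $\beta+5\gamma$, and it has coefficient $5$ in $\sum_je_{1j}$. So every monomial that occurs satisfies $\beta+5\gamma\ge5k$. After substituting $u_i=y_i-z$, such a monomial has
$$\deg_1=5\alpha+4\beta=25k-(\beta+5\gamma)\le20k .$$
The same argument at the other two points gives $\deg_i\varphi_k\le20k$ for all $i$.

Next expand $\varphi_k$ in $u_1$, $u_2-u_1$ and $u_3-u_1$. Only the first of these involves $z$, so
$$\deg_z\varphi_k=5k-\operatorname{mult}_o\varphi_k\ge5k-c .$$
The product $g_k=\prod_{\tau\in\mathfrak S_3}\tau(\varphi_k)$ lies in $\ker\partial$. It satisfies $\operatorname{wt}g_k=\deg_1g_k\le120k$ and $\deg_zg_k\ge30k-6c$. ∎

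Suppose that $R$ were generated by finitely many nonzero elements $f_i\in R_{m_i}$ with $m_i\ge1$. By Lemma 4.1, the number $\theta=\max_i(\deg_zf_i)/m_i$ is less than $5$. Every element of $R_m$ would have $z$-degree at most $\theta m$. This contradicts Lemma 4.2 and proves Theorem B. ∎

## 5. Proof of Theorem C

Besides standard surface theory, we use the following three theorems. A fibration means a surjective morphism with connected fibres.

**(F3)** (Kawamata [Ka, Theorem 6.1]; see also [Fn1].) If $(X,B)$ is a projective klt pair and $L=-(K_X+B)$ is nef with $\kappa(L)=\nu(L)$, then $L$ is semiample.

**(F4)** (Log abundance for surfaces [Ft].) Let $F$ be a smooth projective surface and $(F,\Delta)$ a log canonical pair. If $K_F+\Delta$ is pseudoeffective, then the positive part of its Zariski decomposition is semiample.

**(F5)** (Weak positivity [Ca, Theorem 4.13], [Fn2, Theorem 1.1].) Let $g:V\to T$ be a fibration of smooth projective varieties, with $T$ a curve, and let $(V,\Delta)$ be log canonical. For sufficiently divisible $m$, the sheaf $g_*\mathcal O_V(m(K_{V/T}+\Delta))$ is weakly positive, that is, nef or zero.

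### 5.1. Two lemmas

**Lemma 5.1.** *In the situation of (F5), let $M$ be a nef $\mathbb Q$-divisor. If $K_V+\Delta+M$ is pseudoeffective on a very general fibre, then $K_{V/T}+\Delta+M$ is pseudoeffective.*

*Proof.* Let $A$ be an ample $\mathbb Q$-divisor. By Bertini, there is $\Delta'\sim_{\mathbb Q}\Delta+M+A$ with $(V,\Delta')$ log canonical. The divisor $K_V+\Delta'$ is big on a very general fibre. So $\mathcal V=g_*\mathcal O_V(m(K_{V/T}+\Delta'))$ is nonzero and nef for some $m$.

By Riemann–Roch, there is a divisor $A_T$ on $T$ such that $\operatorname{Sym}^k\mathcal V\otimes\mathcal O(A_T)$ is globally generated for all $k$. Hence $km(K_{V/T}+\Delta')+g^*A_T$ has a nonzero section for every $k$. Thus $K_{V/T}+\Delta'$ is pseudoeffective. Now let $A\to0$. ∎

Call an effective $\mathbb Q$-divisor on a smooth surface *negative definite* if it is zero or its components have negative definite intersection matrix.

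**Lemma 5.2.** *Let $g:V\to T$ be a fibration from a smooth projective threefold to a smooth curve, with fibre class $F$. Let $D\ge0$ be a $\mathbb Q$-divisor whose restriction to a general fibre is negative definite, and whose support contains no whole fibre. Then $D-\varepsilon F$ is not pseudoeffective for any $\varepsilon>0$.*

*Proof.* Suppose it is pseudoeffective. We may take $\varepsilon$ rational. Write $D=D^h+D^v$ for the horizontal and vertical parts. Fix an ample divisor $A$, and choose effective divisors
$$D_j\sim_{\mathbb Q}D-\varepsilon F+A/j\qquad(j\ge1).$$
Choose a fibre $F_0$ that is general with respect to $D$ and all the $D_j$. Let $C_i$ be the components of $D|_{F_0}$. Let $\Theta$ be the combination of the $C_i$ with $(A|_{F_0}+\Theta)\cdot C_i=0$ for all $i$.

The divisor $W=(D_j-D)|_{F_0}+\Theta/j$ is orthogonal to every $C_i$. Write $W=W^+-W^-$ with $W^\pm\ge0$ having no common component. Then $W^-$ is supported on the $C_i$, so
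$$0=W\cdot W^-\ge-(W^-)^2 .$$
This forces $W^-=0$. Choose $k$ with $\Theta\le kD|_{F_0}$. Then $D_j|_{F_0}\ge(1-k/j)D|_{F_0}$, and hence $D_j\ge(1-k/j)D^h$. Letting $j\to\infty$ shows that $D^v-\varepsilon F$ is pseudoeffective.

Its restriction to a very general very ample surface $S\subset V$ is also pseudoeffective. The support of $D^v|_S$ contains no fibre of the fibration $S\to T$. By Zariski's lemma, $D^v|_S$ is negative definite. So we can add to $A|_S$ an effective combination of its components to get a nef divisor $A'$ orthogonal to all of them. Then
$$A'\cdot(D^v-\varepsilon F)|_S=-\varepsilon\,A\cdot F\cdot S<0,$$
a contradiction. ∎

### 5.2. Reduction to a surface

Put $L=-(K_X+B)$ and $\kappa=\kappa(L)$. If $\kappa\le0$, the theorem is immediate from (F1). If $\kappa=\nu(L)$, it follows from (F3); this includes all cases with $\kappa\ge\dim X-1$. The remaining cases are
$$\kappa=1,\qquad\text{or}\qquad(\dim X,\kappa,\nu(L))=(4,2,3).$$

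By (F1), we may replace $L$ by a $\mathbb Q$-linearly equivalent effective divisor. Take a resolution $\pi:X'\to X$ and an Iitaka fibration $f:X'\to Y$ of $L$, with $Y$ smooth projective of dimension $\kappa$. Put $L'=\pi^*L$. On a very general fibre $F$ we have $\kappa(L'|_F)=0$ [La, Theorem 2.1.33].

By flattening [Vi, Lemma 7.3], we may assume that every prime divisor whose image in $Y$ has codimension at least $2$ is $\pi$-exceptional. This property persists under further blow-ups of $X'$.

For a prime divisor $c\subset Y$, put
$$d_c=\min_{f(\Gamma)=c}\frac{\operatorname{mult}_\Gamma L'}{\operatorname{mult}_\Gamma f^*c},$$
where $\Gamma$ runs over prime divisors of $X'$. Let $D_Y=\sum d_c\,c$. For sufficiently divisible $m$,
$$H^0(X,mL)=H^0(Y,mD_Y)\tag{5.1}$$
as subspaces of $\mathbb C(X)$. Indeed, a function on the left is constant on very general fibres, so it comes from $Y$, and its poles are bounded by $mD_Y$. Conversely, a function on the right has poles bounded by $mL'$ outside the $\pi$-exceptional divisors, so it is a section on $X$.

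Thus $D_Y$ is big. If $\kappa=1$, it is ample and we are done.

From now on $(\dim X,\kappa,\nu(L))=(4,2,3)$. Let $P$ be the positive part of the Zariski decomposition of $D_Y$. It is a nef and big $\mathbb Q$-divisor. For every effective $\pi$-exceptional divisor $\mathcal E$ and every sufficiently divisible $m$, (5.1) gives
$$H^0(X',mL'+\mathcal E)=H^0(Y,mP).\tag{5.2}$$
It suffices to prove that $P$ is semiample. We will deduce this from $K_Y\cdot P<0$ and $H^1(Y,\mathcal O_Y)=0$.

Put $G=L'-f^*P$. Then $\pi_*G\ge0$ and $-G$ is $\pi$-nef, so $G\ge0$ by the negativity lemma. Let $\Sigma$ be the reduced union of $\operatorname{Supp}G$ and all $\pi$-exceptional divisors. After blowing up $X'$ further, we may assume that $\Sigma+\pi_*^{-1}B$ has simple normal crossing support. A subscript $F$ denotes restriction to a very general fibre.

**Lemma 5.3.**

1. *Every rational function on $F$ with poles only along $\Sigma_F$ is constant. In particular, if a $\mathbb Q$-divisor supported on $\Sigma_F$ is $\mathbb Q$-linearly equivalent to an effective divisor, then it equals that divisor.*
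2. *If $c\subset Y$ is a curve with $\operatorname{Supp}f^*c\subset\Sigma$, then $P\cdot c=0$.*
3. *$G_F$ is nef and nonzero.*

*Proof.* (1) Otherwise $f_*\mathcal O(k\Sigma)$ has rank at least $2$ for some $k$. For a sufficiently ample $A$ on $Y$, there are then two sections of $k\Sigma+f^*A$ whose ratio is not in $\mathbb C(Y)$. For large divisible $m$, the divisor $mP-A$ has a nonzero section, and $k\Sigma\le mG+\mathcal E$ for some effective exceptional $\mathcal E$. So $mL'+\mathcal E$ has two sections with that same ratio, contradicting (5.2).

(2) For small rational $\varepsilon>0$, we have $\varepsilon f^*c\le G+\mathcal E$ with $\mathcal E$ effective and exceptional. By (5.2), $\operatorname{vol}(P+\varepsilon c)\le P^2$. If $P\cdot c>0$, then for small $\varepsilon$ the divisor $P+\varepsilon c$ is nef and has square greater than $P^2$, a contradiction.

(3) The divisor $G_F=L'_F$ is nef. If it is zero, then $G$ is vertical. Since $P$ is big, $kf^*P-L'$ is then $\mathbb Q$-linearly equivalent to an effective divisor for large $k$. Both $L'$ and $f^*P$ are nef, so $L'^3\cdot A'\le k^3(f^*P)^3\cdot A'=0$ for ample $A'$. This contradicts $\nu(L)=3$. ∎

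### 5.3. An adjoint divisor on the fibre

Write $K_{X'}+B'=\pi^*(K_X+B)$. Let $\Delta$ be obtained from $B'$ by raising the coefficient of every component of $\Sigma$ to $1$. Then $\Delta\ge0$, and $(X',\Delta)$ is log smooth and log canonical. Since $(X,B)$ is klt, $J=\Delta-B'$ is effective with support exactly $\Sigma$. For every $s\in\mathbb Q$,
$$K_{X'}+\Delta+(1-s)L'\sim_{\mathbb Q}(J-sG)-s\,f^*P.\tag{5.3}$$

**Lemma 5.4.** *For some rational $s\in(0,1]$, the divisor $J_F-sG_F$ is effective and negative definite.*

*Proof.* By (5.3), $K_F+\Delta_F\sim_{\mathbb Q}J_F-G_F$.

Suppose first that $K_F+\Delta_F$ is pseudoeffective. By (F4) and Lemma 5.3(1), $J_F-G_F$ is effective. Its positive part is effective, semiample and supported on $\Sigma_F$, so it is zero by Lemma 5.3(1). Thus $s=1$ works.

Now suppose that $K_F+\Delta_F$ is not pseudoeffective. Let $J_F=P_0+N_0$ be the Zariski decomposition. Both parts are effective and supported on $\Sigma_F$. The nef divisor $P_0+G_F$ is not big, by Lemma 5.3(1). Hence
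$$P_0^2=P_0\cdot G_F=G_F^2=0 .$$
By the Hodge index theorem, $P_0\equiv sG_F$ for some rational $s\ge0$.

The support of $J_F$ contains the nonzero nef divisor $G_F$, so $J_F$ is not negative definite. Thus $s>0$. Also $K_F+\Delta_F\equiv(s-1)G_F+N_0$ is not pseudoeffective, so $s<1$. It remains to show that the numerically trivial divisor $\Theta=P_0-sG_F$ is zero, for then $J_F-sG_F=N_0$.

Suppose $\Theta\ne0$. By Lemma 5.3(1), $\Theta\not\sim_{\mathbb Q}0$, so $H^1(F,\mathcal O_F)\ne0$. Since $K_F$ is not pseudoeffective, $F$ has a fibration over a curve of positive genus with general fibre $\ell\cong\mathbb P^1$.

Write $\Theta=\Theta^+-\Theta^-$ with $\Theta^\pm\ge0$ having no common component. These divisors are numerically equivalent, so both are nonzero and $(\Theta^\pm)^2=\Theta^+\cdot\Theta^-\ge0$. If one of them were vertical, its support would contain a whole fibre by Zariski's lemma. This is excluded by Lemma 5.3(1).

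So $\Sigma_F$ has at least two horizontal components, and $(K_F+\Delta_F)\cdot\ell\ge0$. The base curve has positive genus, so Lemma 5.1 shows that $K_F+\Delta_F$ is pseudoeffective. This is a contradiction. ∎

Fix this $s$. The conclusion of Lemma 5.4 holds on every fibre over a dense open subset of $Y$, since $(X',\Sigma)$ is topologically locally trivial over such a subset.

### 5.4. The base surface

**Lemma 5.5.** $K_Y\cdot P\le-sP^2<0$.

*Proof.* Put $\Lambda=J-sG$. It is supported on $\Sigma$, and its horizontal part $\Lambda^h$ is effective. Let $c_1,\dots,c_r$ be the finitely many curves with $\operatorname{Supp}f^*c_i\subset\Sigma$. Let $\Lambda'$ be the sum of the terms of $\Lambda$ that have positive coefficient and map onto a curve other than the $c_i$.

Put $D=\Lambda^h+\Lambda'$ and $Q=k\sum c_i$, with $k$ large. Outside the preimage of a finite subset of $Y$,
$$\Lambda\le D+f^*Q.\tag{5.4}$$
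By Lemma 5.3(2), $P\cdot Q=0$.

Every curve $c\subset Y$ is the image of a prime divisor that is not a component of $D$. For $c=c_i$, this holds by the definition of $D$. For any other $c$, some component of $f^*c$ is not in $\Sigma$. That component maps onto $c$, because divisors contracted to points lie in $\Sigma$. It follows that the constructible set $\{y:f^{-1}(y)\subset\operatorname{Supp}D\}$ is finite.

Let $T$ be a very general member of any very ample linear system on $Y$. It avoids the two finite sets above. By Bertini, $V=f^{-1}(T)$ is smooth and $(V,\Delta|_V)$ is log canonical. Adjunction and (5.3) give
$$K_{V/T}+\Delta|_V+(1-s)L'|_V\equiv\Lambda|_V-\big((K_Y+sP)\cdot T\big)F .$$
This class is effective on a general fibre, so it is pseudoeffective by Lemma 5.1. By (5.4), the class
$$D|_V-\big((K_Y+sP-Q)\cdot T\big)F$$
is pseudoeffective as well. Lemma 5.2 applies to $D|_V$ and gives $(K_Y+sP-Q)\cdot T\le0$.

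This holds for every very ample class $T$, hence for every nef class. Taking the class $P$ proves the lemma. ∎

**Lemma 5.6.** $H^1(Y,\mathcal O_Y)=0$.

*Proof.* By Lemma 5.5, $Y$ is birationally ruled. If it is irregular, it has a fibration onto a curve $C$ of genus $g\ge1$. Let $\Phi$ be a general fibre of the composite $X'\to C$. Since $P$ is big and $G\ge0$, we can write $L'\sim_{\mathbb Q}\varepsilon\Phi+D'$ with $\varepsilon>0$ and $D'\ge0$.

Write $B'=B^+-B^-$ with $B^\pm\ge0$ having no common component. Then $B^-$ is $\pi$-exceptional, and $(X',B^++\delta D')$ is klt for small rational $\delta>0$. Moreover,
$$K_{X'/C}+B^++\delta D'+(1-\delta)L'\equiv B^--(\delta\varepsilon+2g-2)\Phi .$$
This class is effective on a general fibre, so it is pseudoeffective by Lemma 5.1. But its intersection with $(\pi^*A)^3$ is negative for $A$ ample on $X$. This is a contradiction. ∎

### 5.5. Semiampleness

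Let $C_1,\dots,C_t$ be the curves orthogonal to $P$. They are finite in number and have negative definite intersection matrix. If there are none, $P$ is ample. Otherwise, choose an effective integral divisor $\Xi$ with support $\bigcup C_i$ such that
$$\Xi\cdot C_i<0\quad\text{and}\quad(K_Y+\Xi)\cdot C_i<0\qquad\text{for all }i .$$

For large divisible $m$, both $mP-\Xi$ and $mP-\Xi-K_Y$ are ample. To see this, write $P$ as an ample $\mathbb Q$-divisor plus an effective one. Nakai's criterion then needs checking only on the finitely many components of the effective part. On each of them, either $P$ is positive or the displayed inequalities apply.

By Lemma 5.5, $(K_Y+\Xi)\cdot P<0$. Hence $H^2(Y,\mathcal O_Y(-\Xi))=H^0(Y,K_Y+\Xi)^\vee=0$. Together with Lemma 5.6, this gives $H^1(\Xi,\mathcal O_\Xi)=0$. Line bundles on $\Xi$ are therefore determined by their degrees on its components [Ar, Theorem 1.7]. So $\mathcal O_\Xi(mP)\cong\mathcal O_\Xi$.

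Kodaira vanishing gives $H^1(Y,mP-\Xi)=0$. A nowhere vanishing section of $\mathcal O_\Xi(mP)$ therefore lifts to $Y$, and $|mP|$ has no base point on $\Xi$. Since $mP-\Xi$ is ample, the stable base locus of $P$ is contained in $\Xi$. Hence $P$ is semiample. By (5.2) and (F1), Theorem C follows. ∎

## 6. Proof of Corollary D

The lower bounds are [GT, Theorem 5.6] and Theorem C.

For (1), take $X$ and $M$ from Theorem A and put $k=n-4$. On $X\times\mathbb P^k$, use the nef divisor $\mathrm{pr}_1^*M-\mathrm{pr}_2^*K_{\mathbb P^k}$. The generalized canonical ring is again $R(X,K_X+M)$.

For (2), take $X$ from Theorem B. The product $X\times\mathbb P^{n-5}$ has nef anticanonical divisor. Restriction to $X\times\{\mathrm{pt}\}$ maps its anticanonical ring onto $R(X,-K_X)$, so that ring is not finitely generated. ∎
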